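# Meinardus' theorem without a minor-arc hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coefficients $c_n$ of $f(z)=\prod_k S(a_kz^k)^{b_k}$. Under a growth condition on the real axis and mild regularity, the saddle-point formula for $c_n$ holds if and only if $f(re^{2\pi i\alpha})=o(f(r))$ as $r\to1$ for each fixed non-integer $\alpha$. No rate of decay and no uniformity in $\alpha$ are needed. This turns the Meinardus-type theorem of Granovsky and Stark into a necessary and sufficient criterion. For a large class of $S$, including every $S$ meromorphic at $1$, we also find the asymptotics when the criterion fails. They involve a singular series whose frequencies can be irrational.

## 1. Introduction

### 1.1 Setting

Let $S(z)=\sum_{j\ge0}d_jz^j$ be nonconstant and analytic in $|z|<1$, with $d_0=1$ and $d_j\ge0$. Let $0<a_k\le1$ and $b_k\ge0$. If $S$ has zeros in the open disc, we require the $b_k$ to be integers. Put
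$$f(z)=\prod_{k\ge1}S(a_kz^k)^{b_k}=\sum_{n\ge0}c_nz^n,\qquad L(\delta)=\log f(e^{-\delta}),$$
and assume $0<L(\delta)<\infty$ for all $\delta>0$. Write
$$\ell=\min\{j\ge1:d_j>0\},\qquad w_k=b_ka_k^{\ell},\qquad \phi_\delta(\alpha)=\frac{f(e^{-\delta}e(\alpha))}{f(e^{-\delta})}.$$
Here $\alpha\in\mathbb T=\mathbb R/\mathbb Z$ and $e(\alpha)=e^{2\pi i\alpha}$. The distance to the nearest integer is denoted $\|\cdot\|$.

The second derivative of $\log S(a_ke^{-k\delta})$ is the variance of a nonconstant random variable, so $L''>0$. When $L(0+)=\infty$, the equation $-L'(\delta_n)=n$ therefore has a unique solution, and $\delta_n\to0$. The saddle-point approximation to $c_n$ is
$$M_n=\frac{\exp(n\delta_n+L(\delta_n))}{\sqrt{2\pi L''(\delta_n)}}.$$

### 1.2 Previous results

Granovsky and Stark [GS], extending Meinardus [M], treat zero-free $S$. Their Conditions I and II concern the Dirichlet series $D(s)$ of the coefficients of $\log f$. It must continue to $\Re s\ge-C_0$ with polynomial growth, having only finitely many simple positive poles with positive residues, and possibly a simple pole at $0$. If $\rho$ is the largest pole, their Condition III reads
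$$w_k\gg k^{\rho-1}\quad\text{for every }k,\tag{IIIa}$$
$$|\phi_\delta(\alpha)|\le\delta^{1+\rho/2+\epsilon}\quad\text{for }\|\alpha\|\ge 1/(2\ell),\text{ if }\ell>1.\tag{IIIb}$$
They deduce an explicit form of $c_n\sim M_n$.

More is known for *weighted partitions*, where $S=1/(1-z)$ and $a_k=1$. Put
$$\Lambda=\inf_{p\text{ prime}}\ \sum_{p\nmid k}b_k .$$

- Debruyne and Tenenbaum [DT] treat $b_k\in\{0,1\}$ and one simple pole. Their only arithmetic assumption is $\gcd\{k:b_k>0\}=1$. Richmond [R] had earlier results for sets of parts under conditions of this kind.
- Bridges, Brindle, Bringmann and Franke [BBBF] treat integer weights and several simple poles. They assume that for each prime at least $L_0>\rho/2$ part sizes are not divisible by it. Their minor arcs contribute a relative error $O(\delta_n^{L_0-\rho/2})$.
- Onggarbay and Yeliussizov [OY] allow real weights, poles of higher order and complex poles. They assume $\Lambda>\rho/2$.

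For partitions into distinct parts $k_1<k_2<\cdots$, Roth and Szekeres [RS] require $\sum_{i\le m}\|k_i\alpha\|^2/\log m\to\infty$ uniformly on the minor arcs.

Granovsky [G] states a criterion for models in which $\log f(e^{-\tau})$ has a convergent expansion. It consists of $\gcd\{j:d_j>0\}=1$ and, for each $q\ge2$, a lower bound of order $\log n$ or $\log^2n$ for $\sum_{k\le n,\,q\nmid k}b_k$. Under Conditions I and II this is not necessary, as the parts $1,2,4,6,8,\dots$ show. Example 1 below shows that it is not sufficient either.

### 1.3 New results

Put $V(x)=L(1/x)$. We replace Conditions I and II by a growth condition.

**(G)** There are $0<\rho\le\rho'$ such that $R^{\rho}\ll V(Rx)/V(x)\ll R^{\rho'}$ for all $R,x\ge1$.

Conditions I and II imply (G), and so do the analytic hypotheses of [DT, BBBF, OY]. We also assume *one* of the following.

**(A)** $S$ has no zeros in the open disc, and $w_k\gg V(k)/k$ for large $k$.

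**(B)** $S$ has these three properties:

- (B1) $\log S(e^{-t})\ll t^{-\kappa}$ for $0<t\le1$, for some $0\le\kappa<\rho$;
- (B2) $S$ is bounded near at least one point of the unit circle;
- (B3) $S(e^{-\tau})\ne0$ in some sector $|\arg\tau|<\theta_0$.

Case (A) contains the setting of [GS]. Case (B) places no condition on $a_k$ or $b_k$. It holds for **every $S$ that extends meromorphically to a neighbourhood of $z=1$**, even if $S$ has zeros in the disc. Indeed, (B1) and (B2) are then clear. For (B3), there are no zeros for small $\tau\ne0$, for large $\Re\tau$, or near a compact segment of the positive axis.

**Theorem 1.** *Assume (G), and (A) or (B). The following are equivalent.*

1. $c_n\sim M_n$.
2. $c_n\neq0$ *for large $n$, and* $c_{n+1}/c_n\to1$.
3. *For each fixed $\alpha\in\mathbb T\setminus\{0\}$, $\phi_\delta(\alpha)\to0$ as $\delta\to0$.*

*In case (A), the limit in (3) is automatic unless $\ell\alpha=0$ in $\mathbb T$.*

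The next theorem has no arithmetic hypothesis. Let $\mu(\alpha)=\limsup_{\delta\to0}|\phi_\delta(\alpha)|$.

**Theorem 2.** *Assume (G) and (B). Then $\mu$ has countable support and $\sum_\alpha\mu(\alpha)<\infty$. For every finite $\mathcal F\subset\mathbb T$,*
$$\limsup_{n\to\infty}\Big|\frac{c_n}{M_n}-\sum_{\alpha\in\mathcal F}\phi_{\delta_n}(\alpha)e(-n\alpha)\Big|\le\sum_{\alpha\notin\mathcal F}\mu(\alpha).$$
*In particular, if the limits $\phi_0(\alpha)=\lim_{\delta\to0}\phi_\delta(\alpha)$ exist, then*
$$c_n=M_n\Big(\sum_\alpha\phi_0(\alpha)e(-n\alpha)+o(1)\Big),$$
*and the series converges absolutely.*

We next state the explicit form. Let $0<\rho_1<\dots<\rho_m=\rho$ and $h_m>0$, and let $h_0,\dots,h_{m-1},A_0$ be arbitrary reals. Put
$$P(\delta)=\sum_{i=1}^mh_i\delta^{-\rho_i}-A_0\log\delta+h_0,\qquad y=\Big(\frac n{\rho h_m}\Big)^{1/(\rho+1)},$$
$$M_n^*=\frac{e^{h_0}\,y^{A_0-1-\rho/2}}{\sqrt{2\pi\rho(\rho+1)h_m}}\exp\Big(\min_{1/2\le y\delta\le2}\Big\{n\delta+\sum_{i=1}^mh_i\delta^{-\rho_i}\Big\}\Big).$$
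By the implicit function theorem, for large $n$ the minimum equals $y^\rho\Psi(y^{\rho_1-\rho},\dots,y^{\rho_{m-1}-\rho})$, where $\Psi$ is analytic at $0$ and $\Psi(0)=(\rho+1)h_m$. Up to $o(1)$ it is thus a finite combination of powers of $n$. This is the form of the asymptotic formula in [GS].

**Corollary 3.** *Suppose that (B) holds, or that $S$ is zero-free and (IIIa) holds. Then $c_n\sim M_n^*$ if and only if, as $\delta\to0$,*
$$L(\delta)=P(\delta)+o(1)\qquad\text{and}\qquad\phi_\delta(\alpha)\to0\ \text{ for each }\alpha\in\mathbb T\setminus\{0\}.$$

By [GS, Lemma 1], Conditions I and II give $L=P+O(\delta^{C_0})$. So Corollary 3 contains the main theorem of [GS]. It replaces (IIIb) by $\phi_\delta(j/\ell)\to0$ for $0<j<\ell$, and in case (B) it dispenses with (IIIa).

In the standard models the criterion is purely arithmetic.

**Corollary 4.** *Assume the hypotheses of Theorem 1.*

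*(a) For weighted partitions, $c_n\sim M_n$ if and only if $\gcd\{k:b_k>0\}=1$.*

*(b) Suppose $\sum d_j<\infty$, and either the $b_k$ are integers or $S$ has no zeros in the closed disc. Put*
$$Q(\alpha)=\sum_{k,j\ge1}b_kd_ja_k^j\|jk\alpha\|^2 .$$
*Then $\mu(\alpha)=0$ exactly when $Q(\alpha)=\infty$ or $S(a_ke(k\alpha))=0$ for some $k$ with $b_k>0$. Thus $c_n\sim M_n$ if and only if this happens for every $\alpha\ne0$.*

For example, consider partitions into distinct parts from a set $\mathcal A$ with $|\mathcal A\cap[1,x]|\asymp x^\rho$. The formula $c_n\sim M_n$ holds exactly when, for each $\alpha\ne0$, either $\sum_{k\in\mathcal A}\|k\alpha\|^2=\infty$ or $k\alpha\equiv\frac12\pmod 1$ for some $k\in\mathcal A$.

Finally we give error terms. Let $\sigma^2=L''(\delta)$ and $\beta_p=(-1)^pL^{(p)}(\delta)/\sigma^p$. Define the usual Edgeworth coefficients $\gamma_j$ by
$$\exp\Big(\sum_{p\ge3}\frac{\beta_p(it)^p}{p!}x^{p-2}\Big)=\sum_{h\ge0}\Pi_h(t)x^h,\qquad\gamma_j(\delta)=\int_{\mathbb R}\Pi_{2j}(t)\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,dt .$$
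Put
$$\mathcal R(\delta)=\sigma\int_{\|\alpha\|\ge\delta}|\phi_\delta(\alpha)|\,d\alpha,\qquad\varepsilon(\delta)=\max_{\|\alpha\|\ge\delta}|\phi_\delta(\alpha)|,\qquad \vartheta=\frac12+\frac1\rho .$$

**Theorem 5.** *Under the hypotheses of Theorem 1, $\gamma_j\ll_j L^{-j}$, and for each $J\ge1$,*
$$\frac{c_n}{M_n}=1+\sum_{j=1}^{J-1}\gamma_j(\delta_n)+O\big(L(\delta_n)^{-J}+\mathcal R(\delta_n)\big).$$
*Moreover:*

*(a) $\mathcal R\ll\varepsilon\,(1+\log(1/\varepsilon))^{\vartheta}$.*

*(b) For weighted partitions, $\mathcal R(\delta)\ll\delta^\lambda$ for every $0<\lambda<\Lambda$. If the weights are integers and $\Lambda<\infty$, one may take $\lambda=\Lambda$.*

Thus the threshold $\Lambda>\rho/2$ of [OY] drops to the necessary condition $\Lambda>0$. The minor-arc error $\delta^{L_0-\rho/2}$ of [BBBF] improves to $\delta^{L_0}$.

**Method and credit.** We do not bound the minor arcs by their supremum. We show instead that the set where $\phi_\delta$ is not small lies in a few arcs, each as narrow as the central peak, whose centres do not depend on $\delta$. We then find the shape of every peak. The use of pointwise divergence of $\sum\|k\alpha\|^2$ in the circle method goes back to Cassels' work on complete sequences [C]. The use of sublevel sets of such sums is in the spirit of Halász [H]. The treatment of the central peak is standard.

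## 2. Basic estimates

Until Section 6 we assume (G), and (A) or (B). Note that (B3) holds in both cases. Constants may depend on $S$, $(a_k)$ and $(b_k)$. We take $\delta$ small and write
$$N=1/\delta,\quad V=V(N),\quad r_k=a_ke^{-k\delta},\quad\chi_r(\theta)=\frac{S(re(\theta))}{S(r)} .$$
Then $|\chi_r|\le1$ and $|\phi_\delta(\alpha)|=\prod_k|\chi_{r_k}(k\alpha)|^{b_k}$. By (G), $V(x)\gg x^\rho$ for $x\ge1$.

**Lemma 6.** *For $x\ge1$ and fixed $p\ge0$,*
$$\sum_kw_k(k/x)^pe^{-k/(2x)}\ll_pV(x).\tag{1}$$
*There is $x_0\ge1$ such that*
$$\sum_{k\le x}k^2w_k\gg x^2V(x)\qquad(x\ge x_0).\tag{2}$$
*In case (B), uniformly for $0<\epsilon\le1$ and $x\ge1$,*
$$\sum_{k\le\epsilon x}b_k\log S(a_ke^{-k/x})\ll\epsilon^{\rho-\kappa}V(x).\tag{3}$$

*Proof.* Since $\log S(r)\ge\log(1+d_\ell r^\ell)\gg r^\ell$, we have $W(x):=\sum_{k\le x}w_k\ll V(x)$. Hence $W(2^ix)\ll2^{i\rho'}V(x)$ for $i\ge0$, and dyadic summation gives (1). In case (A), (2) follows by summing over $x/2<k\le x$.

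In case (B), uniformly for $0<a\le1$,
$$\log S(ae^{-t})\ll\begin{cases}a^\ell t^{-\kappa},&0<t\le1,\\ a^\ell e^{-t},&t\ge1.\end{cases}\tag{4}$$
To see this, use $\log S(r)\ll r^\ell$ when $r=ae^{-t}\le1/2$, and (B1) otherwise.

A nonempty block $2^{-i-1}\epsilon x<k\le2^{-i}\epsilon x$ therefore contributes to (3) at most a constant times
$$(2^{-i}\epsilon)^{-\kappa}V(2^{-i}\epsilon x)\ll(2^{-i}\epsilon)^{\rho-\kappa}V(x).$$
Summing over $i\ge0$ proves (3).

By (1) and (4), the terms $k>Rx$ contribute $O(e^{-R/2}V(x))$ to $V(x)$. Fix $\epsilon$ small and $R$ large. Then the range $\epsilon x<k\le Rx$ contributes at least $V(x)/2$, so $\sum_{\epsilon x<k\le Rx}w_k\gg V(x)$ by (4). Replacing $x$ by $x/R$ gives (2). ∎

*Remark.* The same dyadic sums show that if (B1) holds and $W$ satisfies the inequalities in (G) for large $x$, then $V\asymp W$ for large $x$. So (G) can be checked directly on the weights.

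For $N\le\infty$ define
$$E_N(\theta)=\sum_{k\le N}w_k\|k\theta\|^2 .$$
Suppose $x_0\le N<\infty$ and $0<\|\theta\|\le1/(2x_0)$. For $k\le1/(2\|\theta\|)$ we have $\|k\theta\|=k\|\theta\|$. Hence (2) gives
$$E_N(\theta)\gg\|\theta\|^2Y^2V(Y),\qquad Y=\min\Big(N,\frac1{2\|\theta\|}\Big).\tag{5}$$

**Lemma 7.** *There are an integer $g\ge1$ and a constant $c>0$ such that*
$$|\phi_\delta(\alpha)|\le\exp(-cE_N(g\alpha))\tag{6}$$
*for all $\alpha$ and all small $\delta$. In case (A), $\phi_\delta(\alpha)\to0$ whenever $\ell\alpha\ne0$.*

*Proof.* We use $|\chi|\le\exp(-\frac12(1-|\chi|^2))$ together with
$$1-|\chi_r(\theta)|^2=\frac4{S(r)^2}\sum_{i<j}d_id_jr^{i+j}\sin^2(\pi(j-i)\theta)\ge\frac{16}{S(r)^2}\sum_{j\ge1}d_jr^j\|j\theta\|^2.\tag{7}$$

*Case (A).* For $\theta\ne0$ let $h=\lfloor\min(N/4,1/(2\|\theta\|))\rfloor\geq 1$. Then
$$\|k\theta\|+\|(k+h)\theta\|\ge h\|\theta\|\gg\min(1,N\|\theta\|).$$
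Squaring and summing over $N/2<k\le3N/4$ gives
$$\sum_{N/2<k\le N}\|k\theta\|^2\gg N\min(1,N^2\|\theta\|^2).$$
For $N/2<k\le N$ we have $S(r_k)\ll1$ and $b_kr_k^\ell\gg V/N$. Keeping only $j=\ell$ in (7), we get
$$-\log|\phi_\delta(\alpha)|\gg V\min(1,N^2\|\ell\alpha\|^2)\gg E_N(\ell\alpha).$$
The last step uses $W(N)\ll V$. This proves both claims, with $g=\ell$.

*Case (B).* It suffices to find $g$ such that
$$1-|\chi_r(\theta)|^2\gg r^\ell\|g\theta\|^2\qquad(0<r<1,\ \theta\in\mathbb T),\tag{8}$$
and to apply this to each factor with $k\le N$. On any range of $r$ where $S(r)$ is bounded, (7) gives (8) for every multiple $g$ of $\ell$. So we may assume $S(r)\to\infty$ and consider only $r$ near $1$.

Put $U_r=(1-|\chi_r|^2)^{1/2}$. By (B2) there is an arc $I$ on which $U_r\ge1/2$ for all $r$ near $1$. The identity in (7) shows that $U_r(h\theta)\le hU_r(\theta)$ for positive integers $h$.

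Fix an integer $R>1/|I|$ and put $g=\ell\,R!$. Suppose $g\theta\ne0$. Dirichlet's approximation theorem gives $1\le q\le R$ with $\|q\theta\|\le1/R$. Since $q\mid g$, we also have $\|q\theta\|\ge\|g\theta\|/g>0$.

The multiples of $q\theta$ go round the circle in steps shorter than $|I|$. Hence $hq\theta\in I$ for some $1\le h\le2/\|q\theta\|$, and
$$\tfrac12\le hq\,U_r(\theta)\le 2Rg\,U_r(\theta)/\|g\theta\|.$$
This proves (8). ∎

For $\mathcal K\subset\mathbb N$, let $f_{\mathcal K}$ be the subproduct of $f$ over $k\in\mathcal K$, and let $L_{\mathcal K}(\tau)=\log f_{\mathcal K}(e^{-\tau})$.

**Lemma 8.** *There is $\eta>0$ such that, uniformly in $\mathcal K$ and for each $p\ge0$,*
$$|L_{\mathcal K}^{(p)}(\tau)|\ll_pN^pL_{\mathcal K}(\delta/2)\qquad(|\tau-\delta|\le\eta\delta).\tag{9}$$
*Moreover $\sigma\asymp N\sqrt V$.*

*Proof.* Choose $\eta\le1/4$ so that the disc $|\tau-\delta|\le2\eta\delta$ lies in the sector of (B3). For $\tau$ in this disc, $k\tau-\log a_k$ also lies in the sector. So $L_{\mathcal K}$ is analytic on the disc. There $\Re L_{\mathcal K}(\tau)\le L_{\mathcal K}(\delta/2)$, and $0\le L_{\mathcal K}(\delta)\le L_{\mathcal K}(\delta/2)$. The Borel–Carathéodory and Cauchy inequalities give (9).

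By (G), $L(\delta/2)\ll V$, so $\sigma^2\ll N^2V$. For the reverse bound, fix $\delta$ and let $\alpha\to0$. Then $-\log|\phi_\delta(\alpha)|\sim2\pi^2\sigma^2\alpha^2$, while (5) and (6) give $-\log|\phi_\delta(\alpha)|\gg N^2V\alpha^2$. ∎

## 3. The location of the peaks

Let $K_N(T)=\{\theta\in\mathbb T:E_N(\theta)\le T\}$.

**Lemma 9.** *The following hold for $T\ge1$, with constants independent of $T$ and $\delta$.*

*(a) The measure of $K_N(T)$ is $O(T^\vartheta/\sigma)$.*

*(b) $K_\infty(T)$ has $O(T^{1/\rho})$ elements.*

*(c) If $N$ is large in terms of $T$, every point of $K_N(T)$ is within $O(\sqrt T/\sigma)$ of $K_\infty(T)$.*

*Proof.* By (5) and Lemma 8,
$$E_N(\theta)\gg\min(\sigma^2\|\theta\|^2,\|\theta\|^{-\rho})\qquad(0<\|\theta\|\le1/(2x_0)).$$
If $\theta,\theta'\in K_N(T)$, then $E_N(\theta-\theta')\le4T$. So there are constants $C_1,c_1>0$ such that
$$\|\theta-\theta'\|\le C_1\sqrt T/\sigma\qquad\text{or}\qquad\|\theta-\theta'\|\ge c_1T^{-1/\rho}.\tag{10}$$

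Divide $\mathbb T$ into $O(T^{1/\rho})$ arcs shorter than $c_1T^{-1/\rho}$. By (10), each arc meets $K_N(T)$ in a set of diameter at most $C_1\sqrt T/\sigma$. This gives (a). Letting $N\to\infty$, each arc contains at most one point of $K_\infty(T)$. This gives (b).

The compact sets $K_N(T)$ decrease to $K_\infty(T)$. So for large $N$, each $\theta\in K_N(T)$ is at distance less than $c_1T^{-1/\rho}$ from some $\theta'\in K_\infty(T)\subset K_N(T)$. The first alternative in (10) must then hold. This gives (c). ∎

Multiplication by $g$ preserves measure on $\mathbb T$. Applying (a) to the layers $T+i<E_N(g\alpha)\le T+i+1$, we obtain, for any fixed $c>0$,
$$\sigma\int_{E_N(g\alpha)>T}e^{-cE_N(g\alpha)}d\alpha\ll T^\vartheta e^{-cT},\qquad\sigma\int_{\mathbb T}e^{-cE_N(g\alpha)}d\alpha\ll1.\tag{11}$$

## 4. The shape of the peaks

For $\Re u<\sigma\delta$ define
$$F_{\delta,\alpha}(u)=e^{L'(\delta)u/\sigma}\,\frac{f(e(\alpha)e^{-\delta+u/\sigma})}{f(e^{-\delta})}.$$
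Note that $\sigma\delta\asymp\sqrt V\to\infty$ and $F_{\delta,\alpha}(0)=\phi_\delta(\alpha)$. By Lemma 8 and Taylor's formula,
$$F_{\delta,0}(u)=\exp\big(u^2/2+O(|u|^3V^{-1/2})\big)\longrightarrow e^{u^2/2}\tag{12}$$
locally uniformly. Also $|F_{\delta,\alpha}(u)|\le F_{\delta,0}(\Re u)$. By Montel's theorem, every sequence $\delta\to0$ has a subsequence along which $F_{\delta,\alpha}$ converges locally uniformly to an entire function.

**Proposition 10.** *Fix $\alpha$ with $E_\infty(g\alpha)<\infty$, and let $F$ be such a limit. In case (A), $F(0)=0$ implies $F\equiv0$. In case (B), $F(u)=F(0)e^{u^2/2}$.*

*Proof.* In case (A) the functions $F_{\delta,\alpha}$ have no zeros, so Hurwitz's theorem applies.

Assume (B). We may suppose $F\not\equiv0$, and choose a real $t_0$ with $F(it_0)\ne0$. Fix $0<\epsilon<1$, and let $\delta\to0$ along the given sequence. Constants marked with $\epsilon$ may also depend on $\alpha$, $F$ and $t_0$.

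*Step 1: a first-moment estimate.* Let $\nu$ be the measure on $\mathbb N$ obtained by placing mass $b_kd_jr_k^j$ at $jk$, for every $k>\epsilon N$ and $j\ge1$. For $r\le e^{-\epsilon}$ we have $\sum_{j\ge1}j^pd_jr^j\ll_{\epsilon,p}r^\ell$. Hence (1) gives
$$\int x^p\,d\nu(x)\ll_{\epsilon,p}N^pV.\tag{13}$$

Put $\alpha'=\alpha+t_0/(2\pi\sigma)$. Then $|\phi_\delta(\alpha')|\to|F(it_0)|>0$, so (7) gives $\int\|x\alpha'\|^2d\nu\ll_\epsilon1$. Combining this with (13) for $p=2$, we get
$$\int\|x\alpha\|^2d\nu\ll_\epsilon1.\tag{14}$$
Since $\|gjk\alpha\|\le j\|gk\alpha\|$ and $E_\infty(g\alpha)<\infty$, we also have
$$\int\|gx\alpha\|^2d\nu\ll_\epsilon\sum_{k>\epsilon N}w_k\|gk\alpha\|^2=o(1).$$

Every $\theta$ satisfies $\|\theta\|\le\|g\theta\|+2g\|\theta\|^2$. The first term suffices if $\|\theta\|\le1/(2g)$, and the second suffices otherwise. The Cauchy–Schwarz and Hölder inequalities now give
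$$\begin{aligned}\int x\|x\alpha\|\,d\nu&\le\Big(\int x^2d\nu\Big)^{1/2}\Big(\int\|gx\alpha\|^2d\nu\Big)^{1/2}+2g\Big(\int x^3d\nu\Big)^{1/3}\Big(\int\|x\alpha\|^3d\nu\Big)^{2/3}\\&=o(N\sqrt V)+O_\epsilon(NV^{1/3})=o(\sigma).\end{aligned}\tag{15}$$

*Step 2: splitting the product.* Let
$$\mathcal G=\{k>\epsilon N:|S(r_ke(k\alpha))|\ge1/2\},\qquad\mathcal B=\mathbb N\setminus\mathcal G .$$
For $\beta\in\{0,\alpha\}$, define $F_\beta^{\mathcal K}$ like $F_{\delta,\beta}$, with $f_{\mathcal K}$ and $L'_{\mathcal K}$ in place of $f$ and $L'$, but with the same $\sigma$. Then $F_{\delta,\beta}=F^{\mathcal B}_\beta F^{\mathcal G}_\beta$. Both factors have modulus at most $1$ on the imaginary axis.

*Step 3: the factors in $\mathcal B$.* If $k\in\mathcal B$ and $k>\epsilon N$, then
$$\tfrac14\le|S(r_ke(k\alpha))-S(r_k)|^2\le4\pi^2S(e^{-\epsilon})\sum_jd_jr_k^j\|jk\alpha\|^2 .$$
By (14), the sum of $b_k$ over these $k$ is $O_\epsilon(1)$. They therefore contribute $O_\epsilon(1)$ to $L_{\mathcal B}(\delta/2)$.

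Put $\xi=\epsilon^{(\rho-\kappa)/2}$. Using (3) for $k\le\epsilon N$, we find $L_{\mathcal B}(\delta/2)\ll\xi^2V$ once $\delta$ is small. The implied constant is independent of $\epsilon$. By (9) with $p=2$, for $|u|\le1/\xi$ and small $\delta$,
$$\log|F^{\mathcal B}_\beta(u)|\le\log F_0^{\mathcal B}(\Re u)\ll\xi^2|u|^2\le1 .$$
The Schwarz lemma now gives, again with a constant independent of $\epsilon$,
$$F_\beta^{\mathcal B}(it)=F_\beta^{\mathcal B}(0)+O(\xi|t|)\qquad(t\in\mathbb R,\ |t|\le1/\xi).\tag{16}$$

*Step 4: the factors in $\mathcal G$.* Let $t$ be real with $|t|\le1/\xi$, and put $z_k=r_ke^{ikt/\sigma}$. Uniformly for $k>\epsilon N$,
$$|S(z_ke(k\beta))-S(r_ke(k\beta))|\ll_\epsilon ke^{-k/N}/\sigma\le N/\sigma=o(1).$$
So for $k\in\mathcal G$ and small $\delta$, both $|S(z_k)|$ and $|S(z_ke(k\alpha))|$ are at least $1/4$. With $H(z)=zS'(z)/S(z)$, it follows that
$$|H(z_ke(k\alpha))-H(z_k)|\ll_\epsilon\sum_jjd_jr_k^j\|jk\alpha\|.$$
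By (15),
$$\Big|\frac d{dt}\log\frac{F_\alpha^{\mathcal G}(it)}{F_0^{\mathcal G}(it)}\Big|=\frac1\sigma\Big|\sum_{k\in\mathcal G}kb_k\big(H(z_ke(k\alpha))-H(z_k)\big)\Big|\ll_\epsilon\frac1\sigma\int x\|x\alpha\|\,d\nu=o(1).$$
Hence $F^{\mathcal G}_\alpha(it)=F_\alpha^{\mathcal G}(0)F_0^{\mathcal G}(it)+o(1)$.

*Step 5: conclusion.* Combining Step 4 with (16), for both $\beta=\alpha$ and $\beta=0$, gives
$$F_{\delta,\alpha}(it)=F_{\delta,\alpha}(0)F_{\delta,0}(it)+O(\xi|t|)+o(1).$$
Let $\delta\to0$ and then $\epsilon\to0$. By (12), $F(it)=F(0)e^{-t^2/2}$ for every real $t$. The identity theorem completes the proof. ∎

## 5. Proofs of Theorems 1 and 2

Take $\delta=\delta_n$. Cauchy's formula gives
$$\frac{c_n}{M_n}=\sqrt{2\pi}\,\sigma\int_{\mathbb T}\phi_\delta(\alpha)e(-n\alpha)\,d\alpha.\tag{17}$$
Let $\Gamma_T=\{\alpha:E_\infty(g\alpha)\le T\}$. It contains $0$, and by Lemma 9(b) it has $O(T^{1/\rho})$ elements.

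Fix $T\ge1$. By Lemma 9(c), for large $n$ the set $\{\alpha:E_N(g\alpha)\le T\}$ is covered by the disjoint arcs
$$\{\alpha+t/(2\pi\sigma):|t|\le C_2\sqrt T\},\qquad\alpha\in\Gamma_T,$$
where $C_2>0$ is independent of $T$. Outside these arcs we use (6) and (11). Since $L'(\delta)=-n$, this gives
$$\frac{c_n}{M_n}=\sum_{\alpha\in\Gamma_T}\frac{e(-n\alpha)}{\sqrt{2\pi}}\int_{|t|\le C_2\sqrt T}F_{\delta,\alpha}(it)\,dt+O(T^\vartheta e^{-cT}).\tag{18}$$
Write $G(T)=(2\pi)^{-1/2}\int_{|t|\le C_2\sqrt T}e^{-t^2/2}dt$, so that $G(T)\to1$ as $T\to\infty$.

**Proof of Theorem 1.** *Statement 3 implies statement 1.* For $\alpha\in\Gamma_T\setminus\{0\}$, every subsequential limit of $F_{\delta,\alpha}$ vanishes at $0$. By Proposition 10 it vanishes identically. So $F_{\delta,\alpha}\to0$ locally uniformly. Now (12) and (18) give
$$c_n/M_n=G(T)+o(1)+O(T^\vartheta e^{-cT}).$$
Let $n\to\infty$ and then $T\to\infty$.

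*Statement 1 implies statement 2.* Regard $n$ as a real variable. Since $d\delta_n/dn=-1/L''(\delta_n)$, Lemma 8 gives
$$\frac d{dn}\log M_n=\delta_n+\frac{L'''(\delta_n)}{2L''(\delta_n)^2}\to0 .$$
Hence $M_{n+1}/M_n\to1$.

*Statement 2 implies statement 3.* The real numbers $c_n$ eventually have constant sign. The sign is positive, because $f(r)\to\infty$ as $r\to1$. For $|z|=r\to1$,
$$|(1-z)f(z)|\le1+\sum_{n\ge1}|c_n-c_{n-1}|r^n=o(f(r)).$$
Take $z=re(\alpha)$ with $\alpha\ne0$.

The last assertion of the theorem is part of Lemma 7. ∎

**Proof of Theorem 2.** By (6), $\mu(\alpha)\le\exp(-cE_\infty(g\alpha))$. So $\mu$ is supported on the countable set $\Gamma=\bigcup_T\Gamma_T$, and
$$\sum_\alpha\mu(\alpha)\ll\sum_{T=1}^\infty T^{1/\rho}e^{-cT}<\infty.$$

For $\alpha\in\Gamma$, Proposition 10 shows that $F_{\delta,\alpha}(u)-\phi_\delta(\alpha)e^{u^2/2}\to0$ locally uniformly. So (18) becomes
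$$\frac{c_n}{M_n}=G(T)\sum_{\alpha\in\Gamma_T}\phi_{\delta_n}(\alpha)e(-n\alpha)+o(1)+O(T^\vartheta e^{-cT}).$$
Take $T$ so large that $\mathcal F\cap\Gamma\subset\Gamma_T$. The points of $\mathcal F\setminus\Gamma$ contribute $o(1)$. The upper limit in the theorem is therefore at most
$$\sum_{\alpha\notin\mathcal F}\mu(\alpha)+(1-G(T))\sum_\alpha\mu(\alpha)+O(T^\vartheta e^{-cT}).$$
Let $T\to\infty$. The final assertion follows by letting $\mathcal F$ exhaust $\Gamma$. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 3.** Either side of the claimed equivalence implies
$$L(\delta)\sim h_m\delta^{-\rho}.\tag{19}$$
This is clear if $L=P+o(1)$. If $c_n\sim M_n^*$, then $\log c_n\sim(\rho+1)h_my^\rho$. The largest term of $\sum c_ne^{-n\delta}$ is then $\exp((h_m+o(1))\delta^{-\rho})$. For a large constant $C$, the terms with $n>C\delta^{-\rho-1}$ are at most $e^{-n\delta/2}$. This gives (19).

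We may therefore assume (19). Then (G) holds with $\rho'=\rho$, and so does (A) or (B).

By (9), the functions $v\mapsto\delta^\rho L(\delta v)$ are uniformly bounded on a complex disc about $1$. By Vitali's theorem, (19) may be differentiated. Hence
$$\delta_n\sim1/y,\qquad L''(\delta_n)\sim\rho(\rho+1)h_my^{\rho+2}.$$

For large real $n$, let $L^*(n)$ and $P^*(n)$ be the minima of $n\delta+L(\delta)$ and $n\delta+P(\delta)$ over $1/2\le y\delta\le2$. Both functions are strictly convex there. Their minimizers, and the minimizer in the definition of $M_n^*$, are all asymptotic to $1/y$. At each of these points $-A_0\log\delta=A_0\log y+o(1)$. It follows that
$$\log(M_n/M_n^*)=L^*(n)-P^*(n)+o(1).\tag{20}$$
The derivative in $n$ of each of the three minima is its minimizer, which tends to $0$. In particular $M^*_{n+1}/M_n^*\to1$.

Suppose $L=P+o(1)$ and $\phi_\delta(\alpha)\to0$ for all $\alpha\ne0$. Then $L^*-P^*\to0$, and Theorem 1 with (20) gives $c_n\sim M_n\sim M_n^*$.

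Conversely, suppose $c_n\sim M_n^*$. Then $c_{n+1}/c_n\to1$. By Theorem 1, $\phi_\delta(\alpha)\to0$ for $\alpha\ne0$, and $c_n\sim M_n$. By (20), $L^*-P^*\to0$ along the integers, and hence along the reals. Given a small $\delta$, take $n=-L'(\delta)$. Then
$$n\delta+L(\delta)=L^*(n)=P^*(n)+o(1)\le n\delta+P(\delta)+o(1).$$
Taking $n=-P'(\delta)$ gives the reverse inequality. So $L=P+o(1)$. ∎

**Proof of Corollary 4.** (a) For weighted partitions and fixed $k$,
$$|\chi_{r_k}(k\alpha)|=\frac{1-e^{-k\delta}}{|1-e^{-k\delta}e(k\alpha)|}\ll_k\frac\delta{\|k\alpha\|}.\tag{21}$$
If the gcd is $1$ and $\alpha\ne0$, some $k$ with $b_k>0$ has $k\alpha\ne0$. Hence $\phi_\delta(\alpha)\to0$. If the gcd is $q>1$, then $\phi_\delta(1/q)=1$. Now apply Theorem 1.

(b) Here $S$ is continuous on the closed disc. If $Q(\alpha)=\infty$, then (7) and monotone convergence give $\mu(\alpha)=0$. The same conclusion holds if one factor tends to $0$.

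Suppose neither happens. Put $q_k=\sum_jd_ja_k^j\|jk\alpha\|^2$, so that $\sum b_kq_k<\infty$. Then
$$1-|\chi_{r_k}(k\alpha)|\le1-\Re\chi_{r_k}(k\alpha)\le2\pi^2q_k .$$
The numbers $|\chi_{r_k}(k\alpha)|$ with $b_k>0$ are bounded away from $0$ for small $\delta$. This is clear if $S$ has no zeros in the closed disc. If the $b_k$ are integers, then $2\pi^2q_k\le1/2$ for all but finitely many such $k$, and the remaining factors have nonzero limits.

Hence $-\log|\phi_\delta(\alpha)|\ll\sum b_kq_k<\infty$, and $\mu(\alpha)>0$. ∎

## 7. Proof of Theorem 5

The range $\|\alpha\|\ge\delta$ contributes $O(\mathcal R)$ to (17). For $\|\alpha\|\le\delta$, apply (5) to $g\alpha$. Here $Y\ge N/(2g)$, so (6) gives
$$|F_{\delta,0}(it)|\le e^{-c't^2}\qquad(|t|\le2\pi\sigma\delta)$$
for some $c'>0$. We may thus restrict to $|t|\le V^{1/7}$, at a cost smaller than any power of $1/V$.

In this range $X=(1+|t|)^3V^{-1/2}=o(1)$. Lemma 8 gives $\beta_p\ll_pV^{1-p/2}$, so $\gamma_j\ll_j V^{-j}$ and $\beta_pt^p\ll_pX^{p-2}$ for $p\ge3$. Expand $L$ to order $2J+1$, bound the remainder by (9), and then expand the exponential. This gives
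$$F_{\delta,0}(it)=e^{-t^2/2}\Big(\sum_{h<2J}\Pi_h(t)+O(X^{2J})\Big).$$
The polynomial $\Pi_h$ is odd when $h$ is odd. Integrating gives the stated expansion.

(a) On the set where $E_N(g\alpha)\le T$, use the bound $\varepsilon$ and Lemma 9(a). Elsewhere use (6) and (11). This gives $\mathcal R\ll T^\vartheta(\varepsilon+e^{-cT})$. Take $T=1+c^{-1}\log(1/\varepsilon)$.

(b) We first choose a finite set $\mathcal K$ such that
$$\sum_{k\in\mathcal K,\ p\nmid k}b_k\ge\lambda\quad\text{for every prime }p.$$
By (2), $\sum b_k=\infty$, so some finite set has total weight at least $\lambda$. Only finitely many primes divide its members. For each of these primes, the hypothesis on $\lambda$ lets us add finitely many non-multiples of total weight at least $\lambda$.

For each $\alpha\ne0$, the $k\in\mathcal K$ with $k\alpha\ne0$ then have total weight at least $\lambda$. Apply (21), using $\|k\alpha\|=k\|\alpha\|$ near $\alpha=0$ and compactness away from $0$. We obtain
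$$\prod_{k\in\mathcal K}|\chi_{r_k}(k\alpha)|^{b_k}\ll(\delta/\|\alpha\|)^\lambda\qquad(\|\alpha\|\ge\delta).$$
By (8), the product of the other factors is $O(e^{-cE_N(g\alpha)})$, since omitting $\mathcal K$ changes $E_N$ by $O(1)$.

For $\delta\le\|\alpha\|\le1/(2gx_0)$, (5) gives $E_N(g\alpha)\gg\|\alpha\|^{-\rho}$. Hence $\|\alpha\|^{-\lambda}e^{-cE_N(g\alpha)/2}\ll1$ for all $\|\alpha\|\ge\delta$. In that range, therefore,
$$|\phi_\delta(\alpha)|\ll\delta^\lambda e^{-cE_N(g\alpha)/2}.$$
By (11), $\mathcal R\ll\delta^\lambda$. ∎

## 8. Examples

**Example 1: irrational frequencies under Conditions I and II.** Let $\omega=(1+\sqrt5)/2$. For large $m$, choose consecutive Fibonacci numbers $u<v$ with $u\asymp m^{2/3}$. They are coprime and satisfy $|u\omega-v|<1/u$ and $\|v\omega\|<1/u$. Comparing $\omega$ with $v/u$ shows that some integer $k\in[m^2,m^2+u)$ has $\|k\omega\|\le2/u$.

Let $p(m)$ be the $(i+1)$-st prime, where $2^i$ exactly divides $m$. One of $k$, $k+u$, $k+v$ is not divisible by $p(m)$. Call it $k_m$. Then
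$$k_m=m^2+O(m^{2/3}),\qquad\|k_m\omega\|\ll m^{-2/3},$$
and $k_m$ is strictly increasing for $m\ge m_0$. Let $f(z)=\prod_{m\ge m_0}(1+z^{k_m})$, so that $c_n$ counts partitions into distinct parts $k_m$.

Here $D(s)=(1-2^{-s})\zeta(s+1)\sum_m k_m^{-s}$. For $\Re s\ge-1/7$,
$$|k_m^{-s}-m^{-2s}|\ll|s|\,m^{-2\Re s-4/3}.$$
So $\sum_m k_m^{-s}-\zeta(2s)$ is analytic and $O(1+|s|)$ in that half-plane. Conditions I and II therefore hold, with a single pole at $1/2$. Also, for every $q\ge2$ there are $\gg_q\sqrt x$ parts up to $x$ that are not divisible by $q$.

By Corollary 4(b), $\mu(\alpha)=0$ for every rational $\alpha\ne0$. On the other hand, $\sum_m\|k_mh\omega\|^2<\infty$ for every integer $h$, and no factor vanishes at $e(h\omega)$. So $\mu(h\omega)>0$ for every $h$.

The singular series of Theorem 2 thus has a dense set of irrational frequencies. By Theorem 1, $c_{n+1}/c_n\not\to1$. No formula of Meinardus type holds, although there is no congruence obstruction.

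**Example 2: the exact boundary for (IIIb).** Take $S(z)=\exp(z^2+z^3)$, $b_k=1$ and $a_k=k^{-q}$, with $0<q<1/2$. Then $\ell=2$ and $\rho=1-2q$, and both (A) and (B) hold. The only possible nonzero frequency is $1/2$, and
$$\phi_\delta(1/2)=\exp\Big(-2\sum_{k\text{ odd}}k^{-3q}e^{-3k\delta}\Big).$$
So $c_n\sim M_n$ exactly when $q\le1/3$. At $q=1/3$ we have $\phi_\delta(1/2)\asymp\delta$, so (IIIb) fails although the formula holds. For $1/3<q<1/2$, Theorem 2 gives
$$\frac{c_n}{M_n}=1+(-1)^n\exp\big(-2(1-2^{-3q})\zeta(3q)\big)+o(1).$$

**Example 3: ordered factorizations.** Consider weighted partitions in which $b_k$ is the number of ordered factorizations of $k$. The Dirichlet series $1/(2-\zeta(s))$ lies outside the scope of the saddle-point theorem in [OY], which gives only the asymptotics of $\log c_n$ here. By Kalmár's theorem [K], $\sum_{k\le x}b_k\sim Cx^\rho$, where $\zeta(\rho)=2$. So (G) holds by the remark after Lemma 6, and $\Lambda=\infty$. Theorem 5 gives $c_n=M_n(1+O(\delta_n^\rho))$, together with an expansion to every order.
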